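\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\def\ov{\overline}
\def\F{\mathbb F}

\begin{document}

\title[Closures of permutation groups in polynomial time]{Closures of solvable and $\alt(d)$-free permutation groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $2$-closure of a solvable permutation group can be computed in time polynomial in the degree. More generally, for fixed $d\ge5$ and $k\ge2$, this holds for the $k$-closure of any permutation group with no section $\alt(d)$. We also determine, up to finitely many groups, the nonabelian composition factors of $2$-closures of solvable groups: they are the alternating groups of prime power degree and the groups $\PSL_a(q)$.
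\end{abstract}

\maketitle

\section{Introduction}

No polynomial-time algorithm is known for finding the automorphism group of an arc-colored graph. The task looks more promising when the graph comes with a group of automorphisms that is transitive on every color class. It then becomes a question about Wielandt's closures~\cite{Wie}. The \emph{$k$-closure} $G^{(k)}$ of $G\le\sym(\Omega)$ consists of the permutations that preserve every orbit of $G$ on $\Omega^k$. We write $\ov G=G^{(2)}$, so that $G\le G^{(k)}\le\ov G$ for $k\ge2$.

The \emph{$k$-closure problem} asks for generators of $G^{(k)}$, given generators of $G$. For fixed $k$, Babai's algorithm~\cite{Bab} solves it in quasipolynomial time; see~\cite{CL} for a recently announced improvement of the bound for graph isomorphism. For $k=2$, polynomial time has been reached for nilpotent groups~\cite{P94}, groups of odd order~\cite{EP}, $\frac32$-transitive groups~\cite{VC}, and groups of rank~$3$~\cite{Sk3}. Ponomarenko and Vasil'ev~\cite{PV20} settled the supersolvable case and posed the problem for solvable groups.

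More is known for larger $k$. If $k\ge3$, the $k$-closure of a solvable group is solvable~\cite{OPVV} and can be found in polynomial time~\cite{PV24}. A group is \emph{$\alt(d)$-free} if none of its sections is isomorphic to $\alt(d)$; solvable groups are $\alt(5)$-free. If $k\ge4$ and $d\ge25$, the $k$-closure of an $\alt(d)$-free group is again $\alt(d)$-free~\cite{PSV}. In these situations the closure stays within reach of Luks's method~\cite{Luks}. For $k=2$ it does not, and this is the difficulty overcome by our main result.

\begin{theorem}\label{main}
Let $d\ge5$ and $k\ge2$ be fixed. There is a deterministic algorithm that computes the $k$-closure of an $\alt(d)$-free permutation group of degree $n$ in time $\poly(n)$. In particular, the $2$-closure problem for solvable groups is solvable in polynomial time.
\end{theorem}

For supersolvable $G$, the nonabelian composition factors of $\ov G$ are alternating~\cite{PV20}. Skresanov~\cite{Sk19} showed that this can fail for solvable $G$. In fact, linear groups of all dimensions occur, and almost nothing else does.

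\begin{theorem}\label{factors}
Every simple group $\alt(m)$ with $m$ a prime power, and every simple group $\PSL_a(q)$, is a composition factor of the $2$-closure of some solvable permutation group. Only finitely many other nonabelian simple groups have this property.
\end{theorem}

The proofs are completed in Section~\ref{s:alg} and Subsection~\ref{s:factors}, respectively, and depend on the classification of finite simple groups. As in~\cite{EP,PV20}, we embed the closure in iterated wreath products, called majorants. As in~\cite{OPVV,PV24}, we build these from basic primitive groups, which are studied in Section~\ref{s:basic}. The new point is the treatment of large composition factors of $\ov G$. Such a factor may act in many places of a majorant at once. Once we know how these actions are linked, polynomially many calls to Luks's algorithm suffice (Section~\ref{s:links}). The links are recovered from a subgroup of $\ov G$ that meets the factor nontrivially without involving it, and can therefore be computed first.

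We do not settle the problem for arbitrary permutation groups. The hypothesis on $G$ is used both in Section~\ref{s:basic} and in the construction of the subgroup just mentioned.

\medskip
{\bf Notation.}

Enlarging $d$ weakens the hypothesis, so we assume $d\ge40$.

The words ``bounded'' and ``large'', the symbols $O(\cdot)$ and $\poly(\cdot)$, and the positive numbers $\delta,\varepsilon,\varepsilon'$ refer to constants depending only on $d$ and $k$.

We write $G_{\{\Delta\}}$ for the setwise stabilizer of $\Delta$, and $G^\Delta$ for the group it induces on $\Delta$. For an equivalence relation $e$, the set of its classes in $\Delta$ is $\Delta/e$.

A group $X$ is \emph{intermediate} (for $G$) if $G\le X\le\ov G$. In this case, on any two points each element of $X$ agrees with some element of $G$.

\section{Permutation groups: preliminaries}

\subsection{Algorithms}\label{s:tools}
We use freely the standard polynomial-time algorithms for permutation groups~\cite{Ser}, and Kantor's algorithms for finding, conjugating, and normalizing Sylow subgroups~\cite{Kan}. The $\alt(c)$-free groups, $c\ge5$, form a class closed under subgroups, quotients, and extensions.

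\begin{lemma}[\cite{BCP,Luks,BL}]\label{luks}
Let $c$ be fixed, and let $W\le\sym(\Omega)$ be $\alt(c)$-free of degree~$n$. If $W$ is primitive, then $|W|\le\poly(n)$. In any case, the intersection of $W$ with a given subgroup of $\sym(\Omega)$, and the stabilizer in $W$ of a given coloring of $\Omega^k$, can be found in time $\poly(n)$.
\end{lemma}

Several times we must list the homomorphisms, or the $1$-cocycles, that are defined on a group and satisfy a condition inherited by restrictions. We do this \emph{by extension}: adjoin the generators one at a time, keeping all solutions on the subgroup generated so far. This takes polynomial time if each generator has polynomially many candidate images and each of these subgroups carries polynomially many solutions. Note that a group $K$ has at most $|K|$ homomorphisms to any given cyclic group.

\subsection{Primitive groups}
An irreducible linear group is \emph{primitive} if it permutes the summands of no nontrivial direct decomposition of the space. We call a primitive permutation group \emph{basic} if it is almost simple, or diagonal (the socle is $T^t$, $t\ge2$, acting on the cosets of a diagonal copy of the simple group $T$), or affine with a primitive linear point stabilizer.

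\begin{lemma}\label{product}
Given a primitive group $G\le\sym(B)$, one can find in polynomial time a $G$-invariant decomposition $B=\Sigma_1\times\dots\times\Sigma_t$, $t\ge1$, such that $G$ is transitive on the factors and the stabilizer of a factor induces a basic group on it.
\end{lemma}

\begin{proof}
In any invariant decomposition, $G$ is transitive on the factors and the induced groups are primitive, since $G$ is primitive. Suppose $G$ is not basic. By the O'Nan--Scott theorem~\cite[Chapter~4]{DM}, it preserves a decomposition with $t\ge2$ and contains, for each $i$, a subgroup that is transitive on $\Sigma_i$ and trivial on the other factors. The undirected orbital graph of a pair differing in one coordinate is then a connected nontrivial Cartesian product.

The Cartesian prime factorization of a connected graph is preserved by its automorphisms and is computable in polynomial time~\cite{FHS}. So we factor all orbital graphs. If all are prime, then $G$ is basic. Otherwise we obtain a decomposition, refine one factor recursively, and transport the refinement by $G$.
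\end{proof}

Recall that a $4$-transitive group of degree greater than $24$ contains the alternating group.

\begin{lemma}\label{subsets}
Let $R\le R'$ be primitive groups of degree $t\ge d$, with $R$ being $\alt(d)$-free. If they have the same orbits on subsets, or on partitions with at most three parts, then $R=R'$.
\end{lemma}

\begin{proof}
If $R'\ge\alt(t)$, then $R$ is $5$-homogeneous, hence $5$-transitive by the Livingstone--Wagner theorem, which is impossible. Since $t>32$, some subset therefore has trivial stabilizer in $R'$ \cite{Ser97}. Take the partition formed by this subset and its complement, and split off one point if the two have equal size. This partition also has trivial stabilizer. In both cases $R$ is transitive on a regular orbit of $R'$.
\end{proof}

\section{Closures of basic groups}\label{s:basic}

\subsection{Primitive linear groups}\label{s:linear}
Let $V$ be a finite $\F_p$-space and $K\le\GL(V)$ a primitive group. Choose a subfield $F$ of $\End(V)$ maximal among those normalized by $K$. Put
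$$
q=|F|,\qquad a=\dim_FV,\qquad C=(K\cap\GL_F(V))F^\times.
$$
We recall the standard consequences of Clifford theory. Normal subgroups of $KF^\times$ are homogeneous on $V$, so an abelian one contained in $C$ lies in $F^\times$. Hence the Fitting subgroup $\Phi$ of $C$ has class at most $2$ and center $F^\times$, and $|\Phi:F^\times|\le a^2$.

Let $S_1,\dots,S_t$ be the components of $C$, and put $T_i=S_i/Z(S_i)$. The components lie in $K$ and fix no nonzero vectors. By the maximality of $F$, an irreducible $F$-constituent of $V$ for $S_1\cdots S_t$ is absolutely irreducible. It is thus a tensor product of faithful absolutely irreducible $FS_i$-modules of dimensions $a_i\ge2$, with $a_1\cdots a_t\le a$.

The centralizer of $\Phi S_1\cdots S_t$ in $C$ is $F^\times$. So the elements of $K\cap C$ that centralize $\Phi$ and normalize every $S_i$ form a subgroup $K^\circ\trianglelefteq K$ with
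\begin{equation}\label{structure}
|K:K^\circ|\le a^{O(\log a)}\log_2q,\qquad
K^\circ/(K\cap F^\times)\hookrightarrow\prod_i\aut(T_i).
\end{equation}
The known bounds for degrees of representations~\cite[Sections~5.3 and~5.4]{KL} give the following alternative for each $i$.
\begin{enumerate}
\item[(S1)] $T_i$ is not of Lie type in characteristic $p$. Then $|\aut(T_i)|\le a_i^{O(\log a_i)}$, or $T_i$ is alternating of degree at most $a_i+2$. By Landau's bound, the element orders in $\aut(T_i)$ are at most $2^{O(a_i^{2/3})}$.
\item[(S2)] $T_i$ is of Lie type in characteristic $p$, of untwisted rank $\ell$ over $\F_r$. Then $r\le q^s$ and $a_i\ge(\ell+1)^s$ for some integer $s\ge1$ \cite[5.4.6, 5.4.7]{KL}. Hence $|\aut(T_i)|\le q^{O(s\ell^2)}$, and the element orders in $\aut(T_i)$ are at most $q^{O(s\ell)}$. If $\ell$ is large and $a_i\le\ell^2/4$, the module is the natural one up to an automorphism \cite[5.4.11]{KL}.
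\end{enumerate}

In the next two lemmas, $G_0<X_0\le\GL(V)$ are distinct groups with the same orbits on $V$, the group $G_0$ is primitive and $\alt(d)$-free, and $|V|$ is large. The first proof combines estimates of the kind used in~\cite{GSS} with a form of the indistinguishing number argument, cf.~\cite{PV17}.

\begin{lemma}\label{bigorder}
The group $G_0$ has an element of order at least $|V|^\varepsilon$.
\end{lemma}

\begin{proof}
Use the above notation for $K=G_0$. Each $T_i$ has bounded order or is of Lie type of bounded rank. Let $\nu(g)$ be the codimension of the fixed space of $g$ divided by $\dim V$. Then $\nu(xy)\le\nu(x)+\nu(y)$, and so $\nu([g,y])\le2\nu(g)$.

We claim that $\nu(g)\ge\delta$ for $1\ne g\in G_0$. If $g$ is not $F$-linear, its fixed space meets a suitable scalar multiple of itself trivially, so $\nu(g)\ge1/2$. If $g$ is a scalar, then $\nu(g)=1$. If $g\in C$ does not centralize $\Phi$, then some $[g,y]$ or $[[g,y],y']$ with $y,y'\in\Phi$ is a nontrivial scalar, so $\nu(g)\ge1/4$. In the remaining case $g$ does not centralize $S_1\cdots S_t$, and some $z=[[g,y],y']$ is a noncentral element of some $S_i$. A bounded number $b$ of conjugates of $z$ generate $S_i$ \cite{GS}. Hence $1\le b\nu(z)\le4b\nu(g)$, and the claim follows.

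Let $\Delta$ be a nonzero orbit of $G_0$. Call $u\in V$ \emph{bad} if $(u-v)^g=u-w$ for some $g\in G_0$ and distinct $v,w\in\Delta$. Here $g\ne1$, so at most $|G_0|^3|V|^{1-\delta}$ vectors are bad. Suppose $u$ is not bad. If $x\in X_0$ fixes $u$ and $v\in\Delta$, then $u-v$ and $u-v^x$ lie in one $G_0$-orbit, so $v^x=v$. Since $\Delta$ spans $V$, we get $x=1$. But then $|X_0|=|u^{G_0}|\le|G_0|$, a contradiction. Thus all vectors are bad, and
$$
|G_0|\ge|V|^{\delta/3}=q^{\delta a/3}.
$$
On the other hand, \eqref{structure}, (S1), and (S2) give $|G_0|\le q^{O(1+\log^2a)}$. So $a$ is bounded. By~\eqref{structure} again, either the cyclic group $G_0\cap F^\times$ has order at least $|V|^{\varepsilon'}$, or some $T_i$ is of bounded rank over a field of at least this order. In the latter case a torus of $S_i$ contains the required element.
\end{proof}

By a \emph{classical group on $V$} we mean one of the groups $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$, $\Omega(V)$, acting absolutely irreducibly, with respect to a field over which $V$ has dimension at least~$40$.

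\begin{lemma}\label{linear}
Let $F$ and $a$ be defined for $K=X_0$. Then $a$ is bounded, or $X_0$ has a normal subgroup that is a classical group on the $F$-space $V$.
\end{lemma}

\begin{proof}
Let $a$ be large, and let $\mu_i$ be the largest element order in $\aut(T_i)$. By (S1) and (S2), $\mu_i\le q^{O(a_i)}$. Let $a_1$ be the largest of the $a_i$. Then $a_i\le\sqrt a$ for $i>1$, and $t\le\log_2a$. Lemma~\ref{bigorder} and~\eqref{structure} now show that $t\ge1$ and $\mu_1\ge q^{\varepsilon a/2}$. So (S2) holds for $T_1$, with $s\ell\ge\varepsilon'a$. If $s\ge2$, then $s\ell\le2(\ell+1)^{s/2}\le2\sqrt a$, which is too small. Hence $s=1$ and $a_1>\ell\ge\varepsilon'a$.

It follows that $S=S_1$ is normal in $X_0$, and that an irreducible $\F_pS$-submodule $W$ of $V$ is the natural module of $S$ over $F_0=\End_S(W)$. By homogeneity, $V=W\otimes_{F_0}U$, and the elements of $X_0$ are tensor products of semilinear maps.

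Suppose that $u_1,u_2\in U$ are linearly independent. Let $\Pi=\langle w_1,w_2\rangle$ be a totally singular $2$-subspace of $W$ (any $2$-subspace in the linear case). Then $\Pi$ is the smallest subspace for which $\Pi\otimes U$ contains $v=w_1\otimes u_1+w_2\otimes u_2$. Since $v^S\subseteq v^{G_0}$, the projective group induced by $G_0$ on $W$ is transitive on the totally singular $2$-subspaces. In large dimension, a projective semisimilarity group with this property contains $T_1$ \cite[Theorem~A]{LPS90}; see also~\cite{GGP}. This is impossible, because $G_0$ is $\alt(d)$-free. So $V=W$, and $F=F_0$ by the maximality of $F$.
\end{proof}

\subsection{Envelopes}

\begin{definition}
A group $L\le\sym(\Sigma)$ is \emph{natural}, with \emph{core} $Q$ and \emph{simple factor} $T$, in the following two cases:
\begin{enumerate}
\item[(a)] $L=\sym(\Sigma)$ with $|\Sigma|\ge40$, and $Q=T=\alt(\Sigma)$;
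\item[(b)] $\Sigma=V$ and $L=V\rtimes N_{\GL(V)}(S)$ for a classical group $S$ on $V$, and $Q=V\rtimes S$, $T=S/Z(S)$.
\end{enumerate}
\end{definition}

Conjugation defines a homomorphism $\pi:L\to\aut(T)$. Both $\ker\pi$ and $L/Q$ are solvable. In computations, $\aut(T)$ is a permutation group on $\Sigma$, or on the $1$-subspaces and hyperplanes of $V$.

\begin{theorem}\label{envelope}
There is a constant $d_0\ge d$ with the following property. Given a basic $\alt(d)$-free group $G\le\sym(\Sigma)$ of degree $m$, one can construct in time $\poly(m)$ a list of overgroups of $G$ in $\sym(\Sigma)$ such that every intermediate group $X$ lies in a member $L$ for which either
\begin{enumerate}
\item[(i)] $L$ is $\alt(d_0)$-free, or
\item[(ii)] $L$ is natural and $X$ contains its core.
\end{enumerate}
\end{theorem}

We call such an $L$ an \emph{envelope} of $X$.

\begin{proof}
Put $G$ and $\sym(\Sigma)$ on the list. We may then assume that $m$ is large, $X\ne G$, and $X\not\ge\alt(\Sigma)$. By Lemma~\ref{luks}, $|G|\le\poly(m)$.

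Under these assumptions, either $X$ normalizes $\soc(G)$, or $G$ and $\ov G$ are almost simple and $\soc(\ov G)$ is $\Omega_7(q)$ or $\mathrm P\Omega_8^+(q)$. If $G$ is not $2$-transitive, this follows from \cite[Theorem~1]{LPS88} and \cite[Theorem~2]{PS}, since basic affine and diagonal groups preserve no nontrivial product decomposition~\cite{Pr}. If $G$ is $2$-transitive, it follows from the description of inclusions between primitive groups~\cite{LPS87,Pr}.

\smallskip
\emph{Almost simple groups.} Finite simple groups are $2$-generated. So all permutation isomorphisms from $\soc(G)$ into a given group of degree $m$ and order $\poly(m)$ can be listed, by trying the images of two generators and of one point. In particular, we can find the normalizer of $\soc(G)$ in $\sym(\Sigma)$.

In the exceptional case, $S=\soc(\ov G)$ has order $\poly(m)$ and its point stabilizer is $4$-generated~\cite{BLS}. We run through the possible abstract groups $S$ and their $4$-generated subgroups of index $m$, and embed $\soc(G)$ in the resulting actions in all ways. This lists all candidates for $S\le\sym(\Sigma)$, and their normalizers are found as before. All these normalizers satisfy~(i).

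\smallskip
\emph{Diagonal groups.} The normalizer of $\soc(G)=T^t$ is $N=T^t.(\out(T)\times\sym(t))$, and can be constructed because $|T|\le m$. If $t<d$, take $L=N$. Let $t\ge d$; then $G$ is primitive on the simple factors. Two points, represented by $(x_i)$ and $(y_i)$, determine the partition of $\{1,\dots,t\}$ by the values of $x_iy_i^{-1}$. This assignment is $N$-equivariant, and all partitions with at most three parts occur. By Lemma~\ref{subsets}, $G$ and $X$ have the same image in $\sym(t)$. Its preimage in $N$ satisfies~(i).

\smallskip
\emph{Affine groups.} Here $G=V\rtimes G_0$ and $X=V\rtimes X_0$, where $G_0$ and $X_0$ have the same orbits on $V$. By Lemma~\ref{linear}, we may take for $L$ a group $\AGaL_a(F)$ with $a$ bounded, or a natural group of type~(b). It remains to list the fields normalized by $G_0$ and the forms on which $G_0$ acts by semisimilarities. (For groups of rank~$3$, fields and forms are recovered in~\cite{Sk3}.)

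For each abstract field $F$ whose degree over $\F_p$ divides $\dim V$, list by extension the homomorphisms $G_0\to\aut(F)$, and form the corresponding skew group algebras $F*G_0$. An embedding of $F$ in $\End(V)$ normalized by $G_0$ makes $V$ a simple module over one of them. The simple modules can be computed in time $\poly(|G_0|,m)$ \cite{Ron}. A $G_0$-isomorphism from such a module onto $V$ is determined by the image of one nonzero vector. This lists the fields.

Given $F$, the multipliers of a form constitute a cocycle $G_0\to F^\times$. The $F$-linear elements form a subgroup with cyclic quotient, so every subgroup of $G_0$ has at most $|G_0||F|$ such cocycles, and we list them by extension. Fix $v\ne0$. Since $v^{G_0}$ spans $V$, a sesquilinear form $\beta$ is determined by its multipliers and the function $\beta(v,\cdot)$. For a quadratic form with polar form $\beta$, we also need its value at $v$. This lists the forms.
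\end{proof}

\subsection{Auxiliary lemma}
The following statement will limit the number of ways in which two simple factors can be linked.

\begin{lemma}\label{rigid}
In case {\rm(ii)} of Theorem~\ref{envelope}, put $A=\pi(G)\cap T$. Then $A\ne1$, and the following hold.
\begin{enumerate}
\item[(i)] $\aut(T)$ has a normal series of length three that induces on $C_{\aut(T)}(A)$ a series with cyclic factors of order at most $m$.
\item[(ii)] Let $T'$ be the simple factor of another natural group. An embedding $A\to T'$ extends to at most $m^3$ isomorphisms $T\to T'$, and these can be listed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (ii) follows from (i). In case~(a), $G$ is $2$-transitive. Hence $A$ is transitive, and the orbits of a point stabilizer of $A$ on the remaining points have length at least $(m-1)/2$. So the centralizer of $A$ is trivial. An isomorphism in (ii) is induced by an $A$-equivariant bijection, which is determined by the image of one point.

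In case~(b), let $V=F^a$ and $q=|F|$. The nonzero orbits of $S$ have length at least $q^{a-2}$, and hence so do those of $G_0$. The group $\tilde A=G_0\cap F^\times S$ maps onto $A$ and is normal in $G_0$, of index at most $|\out(T)|\le q^4$. Consider a normal subgroup of $\tilde A$ of index at most $a^2$. It is completely reducible by Clifford's theorem, and its nonzero orbits have length at least $q^{a-6}/a^2>|V|^{1/2}$. It is therefore irreducible over $\F_p$. In particular, $\tilde A$ is irreducible and $A\ne1$.

Take the series of $\aut(T)$ given by the automorphisms induced by linear maps and by semilinear maps. Its two upper factors are cyclic of order at most $m$. Let $\tilde C$ be the group of $F$-linear maps that normalize $S$ and centralize $A$. Each $c\in\tilde C$ defines a character $\chi_c:\tilde A\to F^\times$, $x\mapsto[c,x]$, and is an eigenvector with this character for the conjugation action of $\tilde A$ on $\End_F(V)$. So the $\chi_c$ form a group of order at most $a^2$. Their common kernel has index at most $a^2$ in $\tilde A$, hence is irreducible, and is centralized by $\tilde C$. By Schur's lemma, $\tilde C$ is cyclic of order less than $m$. This proves~(i).

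An isomorphism in (ii) is induced by a semilinear map $f$ from $V$ to the natural module $V'$ of $T'$ or to its dual. Conjugation by $f$ lifts the given projective representation of $\tilde A$ to a linear one. Two lifts differ by a character, so the lifts can be listed by extension. Since $\tilde A$ is irreducible over $\F_p$, the map $f$ is determined by the lift and the image of one nonzero vector.
\end{proof}

\section{Permutation groups: flags, sheets, and majorants}\label{s:flags}

From now on, $G\le\sym(\Omega)$ is an $\alt(d)$-free group of degree $n$.

\subsection{Flags and sheets}
Fix a chain
$$
e_0\supset e_1\supset\dots\supset e_h
$$
of $G$-invariant equivalence relations that cannot be refined, where the classes of $e_0$ are the orbits and those of $e_h$ are singletons. We call it the \emph{flag}. The classes of $e_{j-1}$ that are not classes of $e_j$ are the \emph{blocks of level $j$}. They form one $G$-orbit. For such a block $\Delta$, the group induced by $G_{\{\Delta\}}$ on $\Delta/e_j$ is primitive, say of degree $m_j$. The product of the $m_j$ is the product of the orbit lengths, so
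\begin{equation}\label{budget}
m_1\cdots m_h\le n^k\quad\text{if $G$ has at most $k$ orbits.}
\end{equation}

Apply Lemma~\ref{product} to one block $\Delta_j$ of each level and transport the result by $G$. For every block $\Delta$ of level $j$ we obtain a decomposition
$$
\Delta/e_j=\prod_{\sigma\in I(\Delta)}\Sigma_\sigma .
$$
The sets $I(\Delta)$ are taken to be disjoint, and their elements are the \emph{sheets} of level~$j$. There are at most $n$ of them, and $G$ permutes them transitively. For a group $X$ acting on the sheets, $X_\sigma$ is the stabilizer of $\sigma$, and $X^\sigma$ is the group that $X_\sigma$ induces on $\Sigma_\sigma$. Thus $G^\sigma$ is basic.

\begin{lemma}\label{sheets}
Every intermediate group $X$ preserves the flag and these decompositions, and $X^\sigma$ is intermediate for $G^\sigma$. One can find in polynomial time an $\alt(d)$-free group $R_j\le\sym(I(\Delta_j))$ that contains the group induced by $X_{\{\Delta_j\}}$ for every such $X$. Its nonabelian composition factors are sections of $G$ or alternating of degree less than $d$.
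\end{lemma}

\begin{proof}
Consider the pairs of points that lie in one block of level $j$ and whose $e_j$-classes differ in exactly one coordinate. This relation and the $e_j$ are $G$-invariant, hence $X$-invariant. Automorphisms of a Hamming graph preserve its product decomposition, so $X$ acts on the sheets.

Two points of a block $\Delta$ determine the set of sheets in which their classes differ, and all subsets of $I(\Delta)$ arise in this way. If $g\in G$ agrees with $x\in X_{\{\Delta\}}$ on the two points, then $g$ stabilizes $\Delta$ and moves this subset as $x$ does. Taking the subset $\{\sigma\}$ shows that $X^\sigma$ is intermediate.

The same observation shows that the groups induced by $G$ and $X$ on $I(\Delta_j)$ have the same orbits on subsets. So a maximal chain of invariant partitions for the first group is invariant under the second, and the corresponding primitive sections again have the same orbits on subsets. By Lemma~\ref{subsets}, those of degree at least $d$ coincide. Take for $R_j$ the iterated wreath product of the sections for $G$, with those of degree less than $d$ replaced by symmetric groups.
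\end{proof}

For $X\le\ov G$, let $X_{[j]}$ be the kernel of $X$ on $\Omega/e_j$. Thus $X_{[0]}=X$ and $X_{[h]}=1$. For intermediate $X$, let $N_j$ be the subgroup of $X_{[j-1]}$ fixing all sheets of level $j$. Then $N_j\trianglelefteq X$, and
\begin{equation}\label{layer}
\parbox{0.85\textwidth}{$X_{[j-1]}/N_j$ embeds in a direct power of $R_j$, while $N_j/X_{[j]}$ is a subdirect product of the groups $N_j^\tau\trianglelefteq X^\tau$, with $\tau$ of level $j$.}
\end{equation}

\subsection{Majorants}\label{s:maj}
Fix a sheet $\sigma_j$ of each level, and put $\Sigma_j=\Sigma_{\sigma_j}$ and $I_j=I(\Delta_j)$. Using elements of $G$, identify $I(\Delta)$ with $I_j$ for each block of level $j$, and $\Sigma_\sigma$ with $\Sigma_j$ for each sheet of level $j$. The latter identifications are called \emph{charts}. Every orbit of $G$ now becomes the Cartesian product of the sets $\Sigma_j^{I_j}$ over its levels.

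Given groups $L_j\le\sym(\Sigma_j)$, let $L_j\wr R_j$ act on $\Sigma_j^{I_j}$ in product action. On each orbit, form the iterated imprimitive wreath product of these groups. The direct product over all orbits is the \emph{majorant} $W(L_1,\dots,L_h)$; its generators are found in polynomial time.

An element $x\in\ov G$ lies in the majorant precisely when each of its maps $\Sigma_\sigma\to\Sigma_{\sigma^x}$, read in the charts, belongs to the corresponding $L_j$. If $X$ is intermediate and $X^{\sigma_j}\le L_j$ for all $j$, then all elements of $X$ satisfy this condition. They still do after each chart is composed with an arbitrary element of $L_j$.

\subsection{Proof of Theorem~\ref{factors}}\label{s:factors}
The $2$-closure of $\AGL_1(m)$ is $\sym(m)$. For the linear groups, let $V=\F_q^a$ with $a\ge2$. Let $\Omega$ consist of the points of $V\times\F_q$ and the graphs of the affine functions $f:V\to\F_q$. The maps
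$$
(v,\alpha)\mapsto(v^s+u,\ \alpha+\varphi(v)),\qquad s\in\GL_a(q),\ u\in V,\ \varphi\text{ affine},
$$
form a group $X\le\sym(\Omega)$. Restricting $s$ to a Singer cycle gives a solvable subgroup $G$. Both groups are transitive on points and on graphs, and in both the stabilizers have the following orbits.
\begin{itemize}
\item The stabilizer of $(0,0)$ fixes each $(0,\alpha)$ and is transitive on the other points.
\item The same stabilizer is transitive on the functions with a given value at $0$.
\item The stabilizer of the zero function fixes each constant function and is transitive on the nonconstant ones.
\end{itemize}
Hence $X\le\ov G$. The group $\ov G$ preserves incidence, so it is faithful on points. It also preserves each relation $\{((v,\alpha),(v,\alpha+c))\}$, $c\in\F_q$, so it acts on $V$ with abelian kernel. Its image contains $\AGL_a(q)$ and permutes the sets $\{v:f(v)=f'(v)\}$, hence the affine hyperplanes. So the image lies in $\AGaL_a(q)$. This proves the first statement.

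Now let $G$ be any solvable group, $X=\ov G$, and $d=40$. Let $T$ be a nonabelian composition factor of $X$ of large order. By~\eqref{layer} and Lemma~\ref{sheets}, $T$ is a composition factor of some $X^\sigma$. The group $G^\sigma=V\rtimes G_0$ is affine, of large $p$-power degree. As in the proof of Theorem~\ref{envelope}, either $T=\alt(V)$, or $X^\sigma=V\rtimes X_0$. In the second case, Lemma~\ref{linear}, \eqref{structure}, and (S1) show that $T=S_1/Z(S_1)$ for a component $S_1$ of $X_0$ of Lie type in characteristic~$p$.

Let $S_1,\dots,S_r$ be the conjugates of $S_1$ in $X_0$, and let $v\ne0$ be fixed by a Sylow $p$-subgroup of their product. The stabilizer $B_i$ of $v$ in $S_i$ is proper and contains a Sylow $p$-subgroup of $S_i$. For $s\in S_1$, choose $g\in G_0$ with $v^g=v^s$. Then $g$ takes $\{B_1,B_2,\dots,B_r\}$ to $\{B_1^s,B_2,\dots,B_r\}$. Counting the $G_0$-conjugates of $B_1$ in these two sets shows that $B_1^s$ is one of them.

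Let $B$ be the image of $B_1$ in $T$, and let $J\le\aut(T)$ be induced by the stabilizer in $G_0$ of the $S_1$-class of $B_1$. We have shown that $TJ=J\,N_{TJ}(B)$. The first factor is solvable. The second is core-free and contains a Sylow $p$-subgroup of $T$. By the classification of factorizations with a solvable factor \cite[Theorem~1.1 and Proposition~4.1]{LX}, apart from finitely many groups this forces $T\cong\PSL_a(q)$. Indeed, if both factors are solvable then $T\cong\PSL_2(q)$, and in rows 2--9 of \cite[Table~1.1]{LX} the nonsolvable factor contains no Sylow $p$-subgroup of $T$. \qed

\section{The large composition factors of an intermediate group}\label{s:links}

In this section $X$ is an intermediate group, $L_j$ is an envelope of $X^{\sigma_j}$, and $d_1=d_0+1$. Transport by $G$ gives an envelope $L_\sigma$ of $X^\sigma$ for every sheet $\sigma$.

\subsection{Thick sheets and strips}
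Call a sheet $\sigma$, and its level, \emph{thick} if $X^\sigma$ is not $\alt(d_1)$-free. At the other levels the envelopes are $\alt(d_1)$-free. If $\sigma$ is thick, then $L_\sigma$ is natural and its simple factor $T_\sigma$ is not $\alt(d_1)$-free. We have a homomorphism
$$
\pi_\sigma:X_\sigma\to\aut(T_\sigma)
$$
whose image contains $T_\sigma$. So the image of a normal subgroup of $X_\sigma$ is trivial or contains $T_\sigma$. Since $X=X_\sigma G$, every $x\in X$ induces an isomorphism $T_\sigma\to T_{\sigma^x}$.

The \emph{origin} of a thick sheet $\sigma$ is the largest $j$ with $\pi_\sigma(X_{[j-1]}\cap X_\sigma)\ne1$. It depends only on the level of $\sigma$, and
\begin{equation}\label{origin}
T_\sigma\text{ is a section of }X_{[j-1]}/X_{[j]}.
\end{equation}
A level is \emph{active} if it is the origin of some thick sheet.

Let $j$ be active. By~\eqref{layer} and~\eqref{origin}, every sheet $\tau$ of level $j$ is thick and satisfies $\pi_\tau(N_j)\ge T_\tau$; in particular, it has origin $j$. Let $D_j$ be the common kernel of these $\pi_\tau$ on $N_j$, and let $M_j/D_j$ be the last term of the derived series of $N_j/D_j$. Then
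$$
X_{[j]}\le D_j\le M_j\le N_j\le X_{[j-1]}
$$
are normal subgroups of $X$. The group $D_j/X_{[j]}$ is solvable, and $X_{[j-1]}/M_j$ is $\alt(d)$-free. The group $M_j/D_j$ is a subdirect product of the $T_\tau$. By Scott's lemma it is a direct product of groups isomorphic to $T_\tau$, which we call the \emph{strips} of level $j$. Each $T_\tau$ is the image of exactly one strip, and $G$ is transitive on the strips.

\subsection{Links}
In this subsection $j$ is active, $M=M_j$, and $D=D_j$.

\begin{lemma}\label{stabilizers}
Let $\Delta$ be a class of some $e_i$. The image $U(\Delta)$ of $M_{\{\Delta\}}$ in $M/D$ is a direct product of subgroups $U_E(\Delta)$ of the strips $E$. For each $E$, either $U_E(\Delta)=E$, or $E$ is alternating and $U_E(\Delta)$ is a point stabilizer in its natural action. The subgroup of $M_{\{\Delta\}}$ that fixes all sheets of all blocks containing $\Delta$ has the same image.
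\end{lemma}

\begin{proof}
A product of the stated form has simple factors, none of them $\alt(d_0)$-free. So it has no nontrivial $\alt(d)$-free quotient. Since the $R_i$ are $\alt(d)$-free, the last statement follows from the others. We prove those by induction on $i$, the case $i=0$ being trivial.

Let $\Delta$ be a block of level $i$ for which they hold. Put $B=\Delta/e_i$ and let $\Gamma\in B$. The groups $D^B\le M^B$ are normal in the primitive group $X^B$. If $M^B=1$, or if $D^B\ne1$, then $M_{\{\Delta\}}=D_{\{\Delta\}}M_{\{\Gamma\}}$, and so $U(\Gamma)=U(\Delta)$.

Otherwise $M^B$ is a transitive quotient of $U(\Delta)$. It fixes each $\sigma\in I(\Delta)$, and induces on $\Sigma_\sigma$ a nontrivial normal subgroup of $X^\sigma$. This subgroup is a direct product of nonabelian simple groups that are not $\alt(d_0)$-free, so $L_\sigma$ is natural. It is not of type~(b), for there every nontrivial normal subgroup of $X^\sigma$ contains the translations. Thus exactly one $U_E(\Delta)$ acts nontrivially on $\Sigma_\sigma$, and it acts as $\alt(\Sigma_\sigma)$. Different sheets give different $E$, because $M^B$ is transitive. Hence $U(\Gamma)$ is obtained from $U(\Delta)$ by replacing some alternating factors with their point stabilizers.

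It remains to exclude the case $U_E(\Delta)=E_\alpha$ and $U_E(\Gamma)=E_{\alpha,\beta}$, where $E=\alt(\Lambda)$ and $\alpha\ne\beta$ lie in $\Lambda$. The normalizer of $E$ in $X$ acts on $\Lambda$. Choose $x\in M$ with $xD\in E$ such that $\alpha,\beta,\alpha^x,\beta^x$ are distinct, and let $y\in M$ be any element with $yD\in E$.

Some $g\in G$ agrees with $y$ on a point of $\Gamma$ and a point of $\Gamma^x$. Then $z=gy^{-1}$ stabilizes $\Gamma$, $\Gamma^x$, $\Delta$, and $\Delta^x$, and normalizes the four corresponding groups $U(\cdot)$. The strip $E$ is the only one in which $U(\Gamma)$ and $U(\Gamma^x)$ differ. So $z$ normalizes $E$ and fixes each of $\alpha,\beta,\alpha^x,\beta^x$. Therefore $g$ normalizes $E$ and agrees with $y$ on these four points. As $y$ was arbitrary, $N_G(E)$ is $4$-transitive on $\Lambda$. This is impossible, since $|\Lambda|>d$ and $G$ is $\alt(d)$-free.
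\end{proof}

\begin{lemma}\label{link}
Let $\sigma$ be a thick sheet of origin $j$. There are a unique strip $E=E(\sigma)$ of level $j$ and a unique isomorphism $\lambda_\sigma:E\to T_\sigma$ such that $E\le M_\sigma D/D$ and
$$
\pi_\sigma(x)=\lambda_\sigma(x_E)\quad\text{for all }x\in M_\sigma,
$$
where $x_E$ is the $E$-coordinate of $xD$.
\end{lemma}

\begin{proof}
The group $\pi_\sigma(D_\sigma)$ is solvable, hence trivial. The group $\pi_\sigma(M_\sigma)$ is nontrivial, because $X_{[j-1]}/M$ is $\alt(d)$-free. Let $\sigma$ belong to the block $\Delta$ of level $i$. By Lemma~\ref{stabilizers}, $\pi_\sigma(M_\sigma)$ is a quotient of $U(\Delta)$. So it is perfect and equals $T_\sigma$. Exactly one factor $U_E(\Delta)$ has nontrivial image, and it maps isomorphically onto $T_\sigma$.

Suppose $U_E(\Delta)\ne E$. Then $T_\sigma$ is alternating, so $T_\sigma=\alt(\Sigma_\sigma)$. Let $\Gamma\in\Delta/e_i$. By Lemma~\ref{stabilizers}, $U_E(\Gamma)=U_E(\Delta)$, and the elements of $M$ stabilizing both $\Gamma$ and $\sigma$ induce $\alt(\Sigma_\sigma)$. But they fix the $\sigma$-coordinate of $\Gamma$, a contradiction.
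\end{proof}

By uniqueness, these objects are \emph{equivariant}: $E(\sigma^x)=E(\sigma)^x$ for $x\in X$, and the maps $\lambda_\sigma$ commute with the isomorphisms induced by $x$. Two thick sheets $\sigma,\tau$ are \emph{linked} if they have the same origin and $E(\sigma)=E(\tau)$. Their \emph{link} is the isomorphism $\lambda_\tau\circ\lambda_\sigma^{-1}:T_\sigma\to T_\tau$. The \emph{link system} of $X$ consists of this equivalence relation on all thick sheets, together with all the links.

For a strip $E$, let $A_E$ be the intersection of $E\le\aut(E)$ with the group of automorphisms induced by $N_G(E)$. Define $\hat A_j\le M$ by
$$
\hat A_j/D=\prod_E A_E .
$$
Then $G$ normalizes $\hat A_j$, and $\hat A_j/X_{[j]}$ is $\alt(d)$-free. Put $A_\sigma=\pi_\sigma(G_\sigma)\cap T_\sigma$. Since $G_\sigma$ normalizes $E(\sigma)$, equivariance and Lemma~\ref{rigid} give
$$
\lambda_\sigma(A_{E(\sigma)})\ge A_\sigma\ne1.
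$$

\begin{lemma}\label{read}
Let $\hat A_j\le N\le N_j$, let $\sigma$ be a thick sheet of origin $j$, and let $\tau$ be a sheet of level $j$.
\begin{enumerate}
\item[(i)] $\pi_\sigma(N_\sigma)\ge A_\sigma$. If $N=N_j$, then $\pi_\sigma(N_\sigma)\ge T_\sigma$.
\item[(ii)] The sheets $\sigma$ and $\tau$ are linked if and only if $\pi_\sigma$ and $\pi_\tau$ have the same kernel on $N_\sigma$. In that case the link takes $\pi_\sigma(x)$ to $\pi_\tau(x)$ for all $x\in N_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=E(\sigma)$. By Lemma~\ref{link}, each element of $E$ is represented by some $x\in M_\sigma$. This $x$ lies in $N$ if the element belongs to $A_E$, or if $N=N_j$. This proves~(i). If $E(\tau)\ne E$, such a representative of a nonidentity element of $A_E$ lies in $\ker\pi_\tau$ but not in $\ker\pi_\sigma$. If $E(\tau)=E$ and $x\in N_\sigma$, then by equivariance both $\pi_\sigma(x)$ and $\pi_\tau(x)$ correspond to the automorphism that $x$ induces on $E$.
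\end{proof}

\subsection{A reduction theorem}

\begin{theorem}\label{frames}
Given the envelopes $L_j$, the set of thick levels, and the link system of $X$, one can construct in time $\poly(n)$ a family of $\alt(d_1)$-free groups $W\le\sym(\Omega)$ such that the groups $X\cap W$ generate $X$.
\end{theorem}

\begin{proof}
A \emph{frame} $P$ is a choice of a Sylow $2$-subgroup $P_E$ in every strip $E$ of every active level. We store it as the family $P_\sigma=\lambda_\sigma(P_{E(\sigma)})$, that is, as a choice of Sylow $2$-subgroups of the $T_\sigma$ compatible with the links. The group $X$ acts on frames; let $X_P$ be the stabilizer of $P$.

Given $P$, compose the charts of each thick level $j$ with elements of $L_j$ so that all its $P_\sigma$ become the same subgroup $P_j$. Then replace $L_j$ by the subgroup of its elements that normalize $P_j$. This subgroup is solvable by the odd order theorem. By Subsection~\ref{s:maj}, the resulting majorant $W_P$ contains $X_P$. It is $\alt(d_1)$-free.

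Fix a base frame. For each strip $E$, choose at most $\log_2|E|$ Sylow $2$-subgroups generating $E$, by adjoining conjugates as in a normal closure computation. For each of them, take the frame obtained from the base frame by putting this subgroup at $E$. Our family consists of the groups $W_P$ for these frames and the base frame. Let $J$ be generated by the corresponding $X_P$. We show that $X_{[j]}\le J$ by descending induction on $j$.

For an active level $i$, the group $M_i$ acts trivially on the strips of levels less than $i$, and transitively on the choices of Sylow subgroups at level $i$. Adjusting the levels $j+1,j+2,\dots$ in turn, we see that
\begin{equation}\label{frattini}
\text{if $x\in X$ preserves $P$ at all levels $\le j$, then $x\in X_PX_{[j]}$.}
\end{equation}
Assume $X_{[j]}\le J$. The group $X_{[j-1]}$ acts trivially on the strips of levels less than $j$. If $j$ is not active, \eqref{frattini} gives $X_{[j-1]}\le J$.

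Let $j$ be active. By~\eqref{frattini}, $J$ contains the full preimage in $M_j$ of every Sylow subgroup chosen in a strip of level $j$. Hence $M_j\le J$. Any element of $X_{[j-1]}$, multiplied by a suitable element of $M_j$, preserves the base frame at level $j$. Applying~\eqref{frattini} once more gives $X_{[j-1]}\le J$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:alg}

\subsection{Groups with few orbits}
In the first two subsections, $G$ has at most $k$ orbits and $H$ is an unknown intermediate group. We assume that we have an \emph{intersection procedure} for $H$: given $W\le\sym(\Omega)$, it returns $H\cap W$, and it runs in time $\poly(n)$ whenever $W$ is $\alt(d_1)$-free.

To \emph{guess} an object means to try all candidates from a polynomial list. A trial is abandoned if one of its steps is undefined, or if it exceeds the time bound valid for correct guesses. Each completed trial contributes only groups of the form $H\cap W$, so wrong guesses do no harm.

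At level $i$, Theorem~\ref{envelope} supplies $\poly(m_i)$ candidate envelopes. By~\eqref{budget}, we can therefore guess the envelopes and the thick levels of an intermediate group at all levels simultaneously.

\begin{lemma}\label{deep}
Let $X$ be intermediate. Given its envelopes, its thick levels, and the group $X_{[j]}$, one can find in polynomial time the thick sheets of origin greater than $j$ and the link system on them.
\end{lemma}

\begin{proof}
For $i>j$, the groups $X_{[i-1]}$ and $N_i$ are kernels of known actions of $X_{[j]}$. This gives the sheets of origin $i$. Each of them is linked with a sheet of level $i$, so Lemma~\ref{read} with $N=N_i$ gives the equivalence relation and the links.
\end{proof}

\begin{lemma}\label{top}
Suppose in addition that $j$ is the smallest active level of $X$, and that we are given a group $N$, normalized by $G$, with $\hat A_j\le N\le N_j$. Then one can construct in polynomial time a list containing the link system of $X$.
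\end{lemma}

\begin{proof}
The thick sheets not covered by Lemma~\ref{deep} have origin $j$, and Lemma~\ref{read}(ii) tells us which of them are linked. Fix a sheet $\tau$ of level $j$, and identify $E=E(\tau)$ with $T_\tau$ through $\lambda_\tau$. The group $K=N_G(E)$ can be computed as the stabilizer of the class of sheets linked with $\tau$. It contains $G_\tau$ with index at most $n$.

We first list candidates for the action $\rho:K\to\aut(T_\tau)$ of $K$ on $E$. By equivariance, this homomorphism satisfies
\begin{equation}\label{rho}
\rho|_{G_\tau}=\pi_\tau|_{G_\tau},\qquad
\pi_\tau(x^g)=\pi_\tau(x)^{\rho(g)}\quad(x\in N,\ g\in K).
\end{equation}
The second condition prescribes $\rho(g)$ on $A_\tau\le\pi_\tau(N)$. So Lemma~\ref{rigid}(ii) lists the candidates for each $\rho(g)$. To list the solutions of~\eqref{rho} by extension, starting from $G_\tau$, it suffices to bound their number on each group $K'$ with $G_\tau\le K'\le K$.

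All solutions take values in the normalizer of $\pi_\tau(N)$ in $\aut(T_\tau)$, and they agree modulo its centralizer $C$. By Lemma~\ref{rigid}(i), $C$ has a series, invariant under this normalizer, with three cyclic factors of order at most $n$. Two solutions that agree modulo one term of the series differ modulo the next by a cocycle $K'\to Z$ that is trivial on $G_\tau$, where $Z$ is the corresponding factor.

We claim that there are at most $|K':G_\tau|\,|Z|^2$ such cocycles. Let $Z_r$ be the Sylow $r$-subgroup of $Z$, and $K''$ the kernel of the action of $K'$ on $Z_r$. The $Z_r$-part of a cocycle restricts to a homomorphism $K''\to Z_r$ that is trivial on $K''\cap G_\tau$. The number of these homomorphisms is at most the $r$-part of $|K'':K''\cap G_\tau|$, and this index divides $|K':G_\tau|$. Each of them has at most $|Z_r|^2$ extensions, since $K'/K''\le\aut(Z_r)$ is $2$-generated. Multiplying over $r$ proves the claim. Thus \eqref{rho} has at most $n^9$ solutions on $K'$, and we can guess $\rho$.

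For each thick level $i$ of origin $j$, choose one sheet $\sigma$ of level $i$ linked with $\tau$. Lemma~\ref{read} gives the restriction of the link $T_\sigma\to T_\tau$ to $A_\sigma$. By Lemma~\ref{rigid}(ii), at most $m_i^3$ candidates for the link remain, and we can list them. By~\eqref{budget}, these links can be guessed for all levels together.

The group $K$ is transitive on the sheets of level $i$ linked with $\tau$. By equivariance, $\lambda_{\sigma^g}$ is determined by $\lambda_\sigma$ and $\rho(g)$ for $g\in K$. This gives all links in the class of $\tau$. The other classes of origin $j$ are its images under $G$.
\end{proof}

\subsection{Finding an intermediate group}
The algorithm below maintains a group $J$ with $G\le J\le H$. To \emph{apply} a candidate link system means to construct the groups $W$ of Theorem~\ref{frames} and to compute the groups $H\cap W$.

\medskip
\centerline{\bf Finding an intermediate group}
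\medskip

\noindent{\bf Input:} an $\alt(d)$-free group $G$ with at most $k$ orbits, and an intersection procedure for an intermediate group $H$.

\noindent{\bf Output:} the group $H$.
\medskip

\noindent{\bf Step 1.} Construct the flag, the sheets, the groups $R_i$, and the lists of Theorem~\ref{envelope} for the groups $G^{\sigma_i}$. Set $J:=G$.
\smallskip

\noindent{\bf Step 2.} For $j=h,h-1,\dots,1$, perform Steps 2.1 and 2.2.

{\bf Step 2.1.} Guess envelopes and thick levels. Compute a link system from $J_{[j]}$ by Lemma~\ref{deep}, and apply it. After all trials, adjoin to $J$ the groups obtained.

{\bf Step 2.2.} Let $N$ be the subgroup of $J_{[j-1]}$ fixing all sheets of level $j$. Guess envelopes and thick levels again. Compute a list from $J_{[j]}$ and $N$ by Lemma~\ref{top}, and apply each member. After all trials, adjoin to $J$ the groups obtained.
\smallskip

\noindent{\bf Step 3.} Output $J$.

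\begin{theorem}\label{inter}
This algorithm finds $H$ in time $\poly(n)$.
\end{theorem}

\begin{proof}
Each step makes polynomially many trials of polynomial cost. We show that if $H_{[j]}\le J$ before iteration $j$, then $H_{[j-1]}\le J$ after it. Since $H_{[h]}=1$ and $H_{[0]}=H$, this suffices. Note that $J_{[j]}=H_{[j]}$ throughout the iteration.

Put $X=GH_{[j-1]}$. This group is intermediate, $X_{[i]}=H_{[i]}$ for $i\ge j-1$, and $X/X_{[j-1]}$ is a quotient of $G$. By~\eqref{origin}, no level less than $j$ is active for $X$. If $j$ is not active either, one trial of Step~2.1 computes the whole link system of $X$. Theorem~\ref{frames} then gives $X\le J$.

Suppose that $j$ is active for $X$, and put $X'=G\hat A_j$. This group is intermediate, $X'_{[j]}=H_{[j]}$, and $X'/X'_{[j]}$ is $\alt(d)$-free. By~\eqref{origin}, all active levels of $X'$ are greater than $j$. So one trial of Step~2.1 computes the link system of $X'$, and $X'\le J$ after that step.

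Consequently, the group $N$ in Step~2.2 satisfies $\hat A_j\le N\le N_j$, where $\hat A_j$ and $N_j$ refer to $X$. It is normalized by $G$. By Lemma~\ref{top}, one trial of Step~2.2 applies the link system of $X$. Hence $X\le J$ by Theorem~\ref{frames}.
\end{proof}

\subsection{The Main Algorithm}
It remains to remove the restriction on the number of orbits.

\medskip
\centerline{\bf Main Algorithm}
\medskip

\noindent{\bf Input:} an $\alt(d)$-free group $G\le\sym(\Omega)$.

\noindent{\bf Output:} the $k$-closure $G^{(k)}$.
\medskip

\noindent{\bf Step 1.} Let $K$ be the direct product of the symmetric groups on the orbits of $G$.
\smallskip

\noindent{\bf Step 2.} For each union $\Lambda$ of at most $k$ orbits of $G$, find
$$
H=K^\Lambda\cap(G^\Lambda)^{(k)}
$$
by Theorem~\ref{inter} applied to $G^\Lambda$, and replace $K$ by the full preimage of $H$ in $K$.
\smallskip

\noindent{\bf Step 3.} Output $K$.

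\begin{theorem}
The Main Algorithm returns $G^{(k)}$ and runs in time $\poly(n)$.
\end{theorem}

\begin{proof}
The inclusion $G^{(k)}\le K$ holds at all times. Since $k\ge2$, each group $H$ in Step~2 is therefore intermediate for $G^\Lambda$. Lemma~\ref{luks} provides an intersection procedure for it: intersect $W$ with $K^\Lambda$, and then stabilize the coloring of $\Lambda^k$ by the orbits of $G$. There are at most $n^k$ sets $\Lambda$, so the total time is polynomial.

Every $k$-tuple lies in $\Lambda^k$ for one of the sets $\Lambda$. Hence the final group $K$ preserves all orbits of $G$ on $\Omega^k$, and $K=G^{(k)}$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
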